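\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Purity, Frobenius splitting, and linear duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of characteristic $p$ is $F$-pure if its Frobenius map is universally
injective. Datta and Murayama proved that for rings essentially of finite type
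over a complete local ring, $F$-purity is equivalent to Frobenius splitting,
and strong $F$-regularity is equivalent to split $F$-regularity. We give a short
proof of their theorem from textbook commutative algebra. Both statements follow
from the injectivity of one evaluation map between vector space duals. Over an
ambient regular ring this map is injective and its source is an injective
module. It therefore splits, and the splitting carries injectivity over to every
quotient ring. The proof needs no gamma construction, Fedder-type criterion,
Matlis duality, or reduction to local rings.
\end{abstract}

\maketitle

\section{Introduction}

Purity of the Frobenius map entered commutative algebra in the 1970s with the
work of Hochster and Roberts \cite{HR76}, and its splitting entered algebraic
geometry a decade later with the work of Mehta and Ramanathan \cite{MR85}.
Split maps are pure. For the Frobenius map $S \to F_*S$ of a Noetherian ring,
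the converse holds if $F_*S$ is a finitely generated $S$-module
\cite[Cor.\ 5.3]{HR76} or if $S$ is complete local \cite[Lem.\ 1.2]{Fed83}, but
it can fail for excellent regular rings \cite{DM23}. Datta and Murayama
established the converse, along with its analogue for $F$-regularity, for a
class of rings that includes all affine algebras over fields
\cite[Thm.\ 3.1.1]{DM20}.

\begin{introthm}[Datta--Murayama; see Theorem \ref{thm:main}]\label{intro:main}
Let $S$ be essentially of finite type over a Noetherian complete local ring of
prime characteristic $p$. If $S$ is $F$-pure, then it is Frobenius split. If $S$
is strongly $F$-regular, then it is split $F$-regular.
\end{introthm}

\noindent As in \cite{DM20}, strong $F$-regularity means that all submodules of
all modules are tightly closed (see Definition \ref{def:fsing}).
\medskip

The purpose of this paper is to give a simpler proof of Theorem
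\ref{intro:main}. Write $X^\vee$ for the dual of an $S$-module $X$ as a vector
space over $\FF_p$. One way to see that pure maps $L \to M$ of finitely
presented modules split is to note that the evaluation map
\[
  M \otimes_S L^\vee \longrightarrow \Hom_S(M,L)^\vee
\]
is bijective. Although $F^e_*S$ need not be finitely generated, the half of this
statement that matters remains true.

\begin{introthm}[see Theorem \ref{thm:eval}]\label{intro:eval}
Let $S$ be as in Theorem \ref{intro:main}, and let $L$ and $M$ be finitely
generated $S$-modules. Then, for every $e>0$, the evaluation map
$F^e_*M \otimes_S L^\vee \to \Hom_S(F^e_*M,L)^\vee$ is injective.
\end{introthm}

\noindent For $L=M=S$, this says that $c \otimes \chi = 0$ in
$F^e_*S \otimes_S S^\vee$ whenever $\chi$ vanishes on the images of $c$ under
all linear maps $F^e_*S \to S$. Both parts of Theorem \ref{intro:main} follow
on applying their hypotheses to the single module $S^\vee$.

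To prove Theorem \ref{intro:eval}, we write $S$ as a quotient of a localization
$A$ of $k\llbracket x_1,\ldots,x_n\rrbracket[y_1,\ldots,y_m]$. The evaluation
map for $F^e_*A$ is injective by a computation with power series. Its source is
an injective $F^e_*A$-module, so it splits over $F^e_*A$. Split injections are
preserved by every functor, and applying $\Hom$ and $\otimes$ finishes the
proof.
\bigskip

We now compare this with earlier approaches. The proof in \cite{DM20} passes to
an $F$-finite ring $S^\Gamma$ by the gamma construction of Hochster and Huneke
\cite[\S6]{HH94}. It relies on Murayama's theorem that $\Gamma$ can be chosen to
preserve $F$-purity and strong $F$-regularity \cite[Thm.\ 3.4]{Mur21}, on the
$F$-finite case of Theorem \ref{intro:main} \cite{HR76,Has10}, and on Matlis
duality to split $S \to S^\Gamma$.

The closest work to ours is that of Datta, Epstein, Schwede, and Tucker
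\cite{DEST}, which builds on \cite{DET}. They study the regular rings $A$ for
which $F_*A$ is an Ohm--Rush trace module, and treat $F$-purity and the variants
of strong $F$-regularity for quotients $S=A/I$ of such rings. These ideas give a
second route to Theorem \ref{intro:main}. One checks the trace property for $A$
and localizes the hypothesis on $S$. At each prime $\fp$, one converts purity
into the condition $c(I^{[p^e]}:I) \not\subseteq \fp^{[p^e]}$ of Fedder and
Glassbrenner \cite{Fed83,Gla96}, which in the absence of $F$-finiteness rests on
Matlis duality. The trace property turns elements of these colon ideals into
linear maps, which are then patched together.

We use the same facts about $A$ that underlie this second route, and prove them
directly in Lemmas \ref{lem:separate} and \ref{lem:injective}. Neither lemma is
new. The simplification lies in the passage from $A$ to $S$, where the splitting
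of the evaluation map replaces localization, Matlis duality, and the colon ideal
criteria. This step works equally well for modules, and shows that every
finitely generated pure submodule of $F^e_*M$ is a direct summand (Corollary
\ref{cor:modules}). We also recover the theorem of \cite{DM20} on $F$-solidity
(Corollary \ref{cor:solid}).

\section{Notation and preliminaries}

All rings are commutative Noetherian $\FF_p$-algebras, for a fixed prime $p$.

\subsection{Frobenius and \texorpdfstring{$F$}{F}-singularities}
For an $S$-module $M$ and an integer $e>0$, we write $F^e_*M$ for the group $M$
on which $s \in S$ acts as $s^{p^e}$. Thus an element of $\Hom_S(F^e_*S,S)$ is
an additive map $\varphi\colon S \to S$ with $\varphi(s^{p^e}a)=s\varphi(a)$. We
call such maps \emph{$p^{-e}$-linear}. For $c \in S$, let
$\lambda^e_c\colon S \to F^e_*S$ be the $S$-linear map with $1 \mapsto c$.

Let $S^\circ$ be the complement of the union of the minimal primes of $S$. An
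element $z$ of an $S$-module $M$ lies in the \emph{tight closure} of a submodule
$N$ if there is $c \in S^\circ$ such that $c \otimes \bar z = 0$ in
$F^e_*S \otimes_S M/N$ for all $e \gg 0$ \cite[Def.\ 8.2]{HH90}.

\begin{definition}[{see \cite[Def.\ 2.4.1]{DM20}}]\label{def:fsing}
The ring $S$ is
\begin{enumerate}[label=$(\alph*)$]
  \item \emph{$F$-pure} (resp.\ \emph{Frobenius split}) if $\lambda^1_1$ is pure
    (resp.\ split);
  \item \emph{$F$-pure regular} (resp.\ \emph{split $F$-regular}) if for each
    $c \in S^\circ$, some $\lambda^e_c$ is pure (resp.\ split); and
  \item \emph{strongly $F$-regular} if every submodule of every $S$-module
    equals its tight closure.
\end{enumerate}
Here a linear map is \emph{pure} if it is injective after tensoring with any
module, and \emph{split} if it has a linear left inverse.
\end{definition}

\subsection{Linear duals}
Fix a nonzero $\FF_p$-vector space $V$. The reader may take $V=\FF_p$ everywhere
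except in Corollary \ref{cor:solid}. For a module $X$ over a ring $T$, set
\[
  X^\vee \coloneqq \Hom_{\FF_p}(X,V), \qquad (t\chi)(x) \coloneqq \chi(tx).
\]
The functor $(-)^\vee$ is exact, and $X^\vee=0$ only if $X=0$. By adjunction,
\begin{equation}\label{eq:adjunction}
  \Hom_T(L,X^\vee) \simeq (X \otimes_T L)^\vee.
\end{equation}
In particular $\Hom_T(-,T^\vee) \simeq (-)^\vee$, so $T^\vee$ is an injective
$T$-module.

\begin{definition}
For $T$-modules $M$ and $L$, the \emph{evaluation map} is
\[
  \theta^T_{M,L}\colon M \otimes_T L^\vee \longrightarrow \Hom_T(M,L)^\vee,
  \qquad
  u \otimes \chi \longmapsto \bigl(\varphi \mapsto \chi(\varphi(u))\bigr).
\]
\end{definition}

\noindent This map is bijective when $M$ is finitely generated, since it is
bijective for $M=T$ and both sides are right exact in $M$. For general $M$, its
injectivity is a familiar condition in the theory of strictly Mittag-Leffler
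modules \cite{RG71,AH08}, but we need no results from that theory.

\subsection{Standard facts}\label{sub:facts}
Besides Baer's criterion for injectivity, we use the following facts.
\begin{enumerate}[label=$(\roman*)$,ref=\roman*]
  \item\label{fact:cohen} A complete local ring containing a field is a quotient
    of a power series ring over a field \cite[Thms.\ 28.3 and 29.4]{Mat89}.
  \item\label{fact:krull} If $G$ is a finitely generated module over a local
    ring with maximal ideal $\mathfrak{m}$, then
    $\bigcap_t (K+\mathfrak{m}^tG)=K$ for every submodule $K$
    \cite[Thm.\ 8.10]{Mat89}.
  \item\label{fact:primes} A finitely generated $T$-module has a finite
    filtration with quotients $T/\fq$ for primes $\fq$. If $\fq$ is minimal in
    its support, then it contains a copy of $T/\fq$
    \cite[Thms.\ 6.4 and 6.5]{Mat89}.
  \item\label{fact:gldim} A regular ring of finite Krull dimension has finite
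    global dimension \cite[\S19]{Mat89}.
  \item\label{fact:flat} If $B$ is a flat $A$-algebra, and $L$ and $E$ are
    $A$-modules with $L$ finitely generated, then
    $\Ext^i_B(B \otimes_A L,B \otimes_A E) \simeq B \otimes_A \Ext^i_A(L,E)$, as
    one sees by resolving $L$ by finite free modules. For $i=0$, this reads
    $\Hom_A(L,B \otimes_A E) \simeq B \otimes_A \Hom_A(L,E)$.
\end{enumerate}

\section{Evaluation maps for Frobenius pushforwards}

In this section we prove Theorem \ref{intro:eval}. We begin with two properties
of the ambient regular ring.

\subsection{The ambient regular ring}\label{sub:ambient}
Let $k$ be a field of characteristic $p$, and let $A$ be a localization of
\[
  A_0 \coloneqq k\llbracket x_1,\ldots,x_n\rrbracket[y_1,\ldots,y_m].
\]
Fix $e>0$, and set $q \coloneqq p^e$ and $B \coloneqq F^e_*A$. We regard $B$ as
an $A$-algebra. As a ring it is a copy of $A$, hence is regular of finite Krull
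dimension.

The first lemma is a form of the trace property of Ohm and Rush
\cite{OR72,RG71,DET,DEST}. Compare also \cite[Prop.\ 5.3]{Kat08}, on Frobenius
powers of ideals in power series rings.

\begin{lemma}\label{lem:separate}
Let $N$ be an $A$-module and let $\xi \in B \otimes_A N$. If
$(\varphi \otimes \id_N)(\xi)=0$ in $N$ for every $\varphi \in \Hom_A(B,A)$,
then $\xi=0$. In particular, $B$ is flat over $A$.
\end{lemma}

\begin{proof}
Choose a basis $\Lambda$ of $k$ over $k^q$, and expand each $a \in k$ as
$a=\sum_{b \in \Lambda} b\,\pi_b(a)^q$. Let $z=(x,y)$ be the list of all
variables. For $b \in \Lambda$ and $\alpha \in \{0,\ldots,q-1\}^{n+m}$, the rule
\[
  \varphi_{b,\alpha}\Bigl(\sum_\nu a_\nu z^\nu\Bigr)
  \coloneqq \sum_\mu \pi_b(a_{q\mu+\alpha})\,z^\mu
\]
defines a $p^{-e}$-linear map on $A_0$, which localizes to an element of
$\Hom_A(B,A)$. Comparing coefficients, we have
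\begin{equation}\label{eq:expand}
  f=\sum_{b,\alpha} b\,z^\alpha\,\varphi_{b,\alpha}(f)^q
  \qquad\text{for all } f \in A_0.
\end{equation}
No summand has larger $y$-degree than $f$. Modulo any power of $(x)$ the sum is
finite, because only finitely many terms of $f$ survive.

Moving denominators into $N$, write $\xi=\sum_{j=1}^r f_j \otimes \eta_j$ with
$f_j \in A_0$, say of $y$-degree at most $d$. Let $G \subseteq A_0^r$ consist of
the tuples whose entries have $y$-degree at most $d$. Under ordinary
multiplication, $G$ is a finite free $k\llbracket x\rrbracket$-module, and
\[
  K \coloneqq \Bigl\{(g_j) \in G : \sum_j g_j \otimes \eta_j=0
  \text{ in } B \otimes_A N\Bigr\}
\]
is a submodule. For each $b$ and $\alpha$, the tuple
$(b\,z^\alpha\varphi_{b,\alpha}(f_j)^q)_j$ lies in $K$, since
\[
  \sum_j b\,z^\alpha\varphi_{b,\alpha}(f_j)^q \otimes \eta_j
  = b\,z^\alpha \otimes \sum_j \varphi_{b,\alpha}(f_j)\,\eta_j=0
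\]
by hypothesis. Now \eqref{eq:expand} gives $(f_j) \in K+(x)^tG$ for every $t$.
Hence $(f_j) \in K$ by \S\ref{sub:facts}$(\ref{fact:krull})$, that is, $\xi=0$.

Finally, if $N \subseteq N'$, then any element of the kernel of
$B \otimes_A N \to B \otimes_A N'$ satisfies the hypothesis of the lemma and so
vanishes. Thus $B$ is flat.
\end{proof}

The second lemma is due to Huneke and Sharp \cite[Prop.\ 1.5]{HS93}. We include
a proof that avoids the structure theory of injective modules.

\begin{lemma}\label{lem:injective}
If $E$ is an injective $A$-module, then $X \coloneqq B \otimes_A E$ is an
injective $B$-module.
\end{lemma}

\begin{proof}
By Baer's criterion, it suffices to show that $\Ext^i_B(-,X)$ vanishes on
finitely generated modules for all $i>0$. This holds for large $i$ by
\S\ref{sub:facts}$(\ref{fact:gldim})$, and we use descending induction on $i$.

Let $\fq$ be a prime of $B$, with contraction $\fp$ in $A$. The $q$-th power of
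each element of $\fq$ lies in $\fp B$, so $\fq$ is minimal over $\fp B$. By
\S\ref{sub:facts}$(\ref{fact:primes})$, there is an embedding
$B/\fq \hookrightarrow B/\fp B$, say with cokernel $C$. In the exact sequence
\[
  \Ext^i_B(B/\fp B,X) \longrightarrow \Ext^i_B(B/\fq,X)
  \longrightarrow \Ext^{i+1}_B(C,X),
\]
the left term is $B \otimes_A \Ext^i_A(A/\fp,E)=0$ by
\S\ref{sub:facts}$(\ref{fact:flat})$, and the right term is zero by induction.
So $\Ext^i_B(-,X)$ vanishes on every $B/\fq$, and hence on every finitely
generated module by \S\ref{sub:facts}$(\ref{fact:primes})$.
\end{proof}

\subsection{Evaluation is injective}
We can now pass from $A$ to its quotients.

\begin{theorem}\label{thm:eval}
Let $S$ be essentially of finite type over a complete local ring of
characteristic $p$, and let $L$ and $M$ be finitely generated $S$-modules. Then,
$\theta^S_{F^e_*M,L}$ is injective for every $e>0$.
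\end{theorem}

\begin{proof}
By \S\ref{sub:facts}$(\ref{fact:cohen})$, the ring $S$ is a quotient of a ring
$A$ as in \S\ref{sub:ambient}. Set $M' \coloneqq F^e_*M$, which is a finitely
generated module over $B=F^e_*A$. Tensor products and homomorphisms of
$S$-modules are the same over $S$ as over $A$, so we must show that
$\theta^A_{M',L}$ is injective.

Make $D \coloneqq \Hom_A(B,A)$ a $B$-module by $(b\varphi)(b')=\varphi(bb')$.
Then the map
\[
  \theta^A_{B,A}\colon B \otimes_A A^\vee \longrightarrow D^\vee
\]
is $B$-linear. Under the identification $D^\vee \simeq \Hom_A(D,A^\vee)$, it
sends $\xi$ to $\varphi \mapsto (\varphi \otimes \id)(\xi)$, so it is injective
by Lemma \ref{lem:separate}. Its source is an injective $B$-module by Lemma
\ref{lem:injective}. Therefore \emph{$\theta^A_{B,A}$ is a split injection of
$B$-modules.}

Apply $\Hom_A(L,-)$. By \S\ref{sub:facts}$(\ref{fact:flat})$ and
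\eqref{eq:adjunction}, we obtain a split injection of $B$-modules
\[
  B \otimes_A L^\vee \longrightarrow (D \otimes_A L)^\vee,
  \qquad 1 \otimes \chi \longmapsto \chi \circ \varepsilon,
\]
where $\varepsilon\colon D \otimes_A L \to L$ is the $A$-linear map
$\varphi \otimes \ell \mapsto \varphi(1)\ell$. Next apply $M' \otimes_B -$.
Since $M'$ is finitely generated over $B$, we obtain an injection
\[
  M' \otimes_A L^\vee \lhook\joinrel\longrightarrow
  M' \otimes_B (D \otimes_A L)^\vee
  \xrightarrow[\ \sim\ ]{\ \theta^B\ } \Hom_B(M',D \otimes_A L)^\vee.
\]
It sends $u \otimes \chi$ to $h \mapsto \chi\bigl((\varepsilon \circ h)(u)\bigr)$.
In other words, it is $\theta^A_{M',L}$ followed by the dual of the map
$h \mapsto \varepsilon \circ h$ from $\Hom_B(M',D \otimes_A L)$ to
$\Hom_A(M',L)$. Hence $\theta^A_{M',L}$ is injective.
\end{proof}

\section{From purity to splitting}

\subsection{The theorem of Datta and Murayama}
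The following statement contains Theorem \ref{intro:main}. Its proof uses only
the case $L=M=S$ of Theorem \ref{thm:eval}.

\begin{theorem}\label{thm:main}
Let $S$ be essentially of finite type over a complete local ring of
characteristic $p$.
\begin{enumerate}[label=$(\roman*)$,ref=\roman*]
  \item\label{main:pure} For $c \in S$ and $e>0$, the map $\lambda^e_c$ is pure
    if and only if it splits. In particular, $S$ is $F$-pure if and only if it
    is Frobenius split, and $S$ is $F$-pure regular if and only if it is split
    $F$-regular.
  \item\label{main:regular} $S$ is strongly $F$-regular if and only if it is
    split $F$-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the ideal
$J_e(c) \coloneqq \{\varphi(c) : \varphi \in \Hom_S(F^e_*S,S)\}$. By Theorem
\ref{thm:eval}, every $\chi \in S^\vee$ satisfies
\begin{equation}\label{eq:key}
  \chi\bigl(J_e(c)\bigr)=0 \quad\Longrightarrow\quad
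  c \otimes \chi=0 \ \text{ in } F^e_*S \otimes_S S^\vee.
\end{equation}

$(\ref{main:pure})$ Split maps are pure. If $\lambda^e_c$ is pure, then
$\chi \mapsto c \otimes \chi$ is injective, so $(S/J_e(c))^\vee=0$ by
\eqref{eq:key}. Thus $1 \in J_e(c)$, which means that $\lambda^e_c$ splits.

$(\ref{main:regular})$ Suppose $S$ is strongly $F$-regular. Let $c \in S^\circ$
and $J \coloneqq \sum_{e>0}J_e(c)$. By \eqref{eq:key}, any $\chi$ vanishing on
$J$ lies in the tight closure of $0$ in $S^\vee$, and so is zero. Thus $J=S$,
and we can write
\[
  1=\varphi_1(c)+\cdots+\varphi_r(c)
\]
with $\varphi_e$ a $p^{-e}$-linear map. It remains to make the exponents equal,
which is done in the usual way (cf.\ \cite{HH89}). The map
$\sigma(a) \coloneqq \sum_e \varphi_e(c\,a^{p^{e-1}})$ is $p^{-1}$-linear and
$\sigma(1)=1$, so its iterates satisfy $\sigma^j(c^{p^j})=c$. Hence
\[
  a \longmapsto \sum_{e=1}^r
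  \varphi_e\Bigl(\sigma^{r-e}\bigl(c^{p^{r-e}-1}a\bigr)\Bigr)
\]
is a $p^{-r}$-linear map sending $c$ to $1$, and $\lambda^r_c$ splits.

Conversely, suppose $S$ is split $F$-regular, and let $c \in S^\circ$. Choose a
$p^{-e}$-linear map $\varphi$ with $\varphi(c)=1$, and set
$\sigma(a) \coloneqq \varphi(c\,a^{p^{e-1}})$. Then $\sigma^j \circ \varphi$
splits $\lambda^{e+j}_c$ for all $j \ge 0$. For any modules $N \subseteq M$ and
any nonzero $\bar z \in M/N$, we therefore have $c \otimes \bar z \ne 0$ in
$F^{e+j}_*S \otimes_S M/N$ for all $j \ge 0$. As $c$ was arbitrary, $N$ is
tightly closed in $M$.
\end{proof}

\subsection{Pure submodules and \texorpdfstring{$F$}{F}-solidity}
We end with two further consequences of Theorem \ref{thm:eval}.

\begin{corollary}\label{cor:modules}
With $S$, $L$, and $M$ as in Theorem \ref{thm:eval}, every pure $S$-linear map
$g\colon L \to F^e_*M$ splits.
\end{corollary}

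\begin{proof}
Let $g^*\colon \Hom_S(F^e_*M,L) \to \Hom_S(L,L)$ be composition with $g$. Then
\[
  (g^*)^\vee \circ \theta^S_{L,L}
  =\theta^S_{F^e_*M,L} \circ (g \otimes \id_{L^\vee}).
\]
The right side is injective and $\theta^S_{L,L}$ is bijective. So $(g^*)^\vee$
is injective and $g^*$ is surjective. A preimage of $\id_L$ is a left inverse of
$g$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Thm.\ 5.3.1]{DM20}}]\label{cor:solid}
Let $S$ be as in Theorem \ref{thm:eval}. If $S$ is reduced and nonzero, then $S$
is $F$-solid, that is, $\Hom_S(F_*S,S) \ne 0$.
\end{corollary}

\begin{proof}
Take $V=S$. Then $\id_S \in S^\vee$ has zero annihilator, so $S$ embeds in
$S^\vee$. At a minimal prime $\fp$, the module $F_*S \otimes_S S^\vee$ therefore
localizes to a tensor product of two nonzero vector spaces over the field
$S_\fp$. Hence it is nonzero, and it embeds in $\Hom_S(F_*S,S)^\vee$ by Theorem
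\ref{thm:eval}.
\end{proof}

\begin{remark}
Once $S$ is presented as a quotient of a regular ring $A$ of finite Krull
dimension, the particular form of $A$ is used only in Lemma \ref{lem:separate}.
This is the step that fails for the excellent regular rings in \cite{DM23},
which have no nonzero $p^{-1}$-linear maps.
\end{remark}

\end{document}
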